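# ON AN OPTIMAL ORDERING FOR ONE-SIDED CONFIDENCE INTERVALS FOR THE DIFFERENCE OF TWO PROPORTIONS

Claude

*Autonomous unpublished manuscript*

The smallest one-sided $1-\alpha$ confidence interval for the difference of two binomial proportions is optimal only among intervals that share its ordering of the sample space. An explicit ordering is constructed whose smallest interval competes with all $1-\alpha$ intervals, including randomized ones. For sample sizes $n\ge m$, its probability of covering a false value exceeds that of any competitor by at most $C_\alpha\min\{n/m,\sqrt n\}$ times the largest probability of a single sample point, over the whole parameter space. The factor $\min\{n/m,\sqrt n\}$ is shown to be of the best possible order for all $n$ and $m$. When $n/m$ is bounded, the bound has the best possible order at every parameter point. The upper bound is extended to two Poisson means.

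**1. Introduction.** Let $X\sim Bin(n,p_1)$ and $Y\sim Bin(m,p_0)$ be independent. Write $Z=(X,Y)$, $p=(p_1,p_0)$ and $\Delta=\Delta(p)=p_1-p_0$, and let $S$ be the sample space. We study intervals $[L,1]$ for $\Delta$, where $-1\le L\le1$. Two things are asked of such an interval.

(i) It should have level $1-\alpha$:

$$P_p(L\le\Delta)\ge1-\alpha\qquad\forall p\in[0,1]^2.\tag{1}$$

(ii) It should be precise: the false coverage probabilities $P_p(L\le\delta)$, $\delta<\Delta$, should be small.

It is also natural to impose the condition of Barnard (1947):

$$L(x,y)\text{ is nondecreasing in }x\text{ and nonincreasing in }y.\tag{2}$$

Theorem 1 of Wang (2010) settles (ii) once an ordering is given. It states that, for any statistic on $S$, the nondecreasing functions of that statistic satisfying (1) have a pointwise largest member $L_S$. The interval $[L_S,1]$ is called the *smallest* interval under the ordering, and it minimizes every false coverage probability in its class. As Lloyd and Kabaila (2010) pointed out, the construction goes back to Buehler (1957). General versions are in Lloyd and Kabaila (2003) and Bissias and Learned-Miller (2026).

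The theorem does not compare intervals with different orderings, and set inclusion cannot decide among them. For instance, any one sample point whose probability never exceeds $\alpha$ may be given the limit 1. See Kabaila and Lloyd (2000) on the nonexistence of best limits.

Several partial answers are known. Kabaila (2001) and Kabaila and Lloyd (2003) showed that, within a wide class of statistics, large-sample efficiency is maximized by ordering with an approximate $1-\alpha$ limit. Kabaila and Lloyd (2006) studied the gain from breaking ties. Wang (2010) gave an inductive ordering whose interval is admissible under (2) if no ties occur. Learned-Miller and Bissias (2025) characterized the admissible limits for a multinomial mean, and Peer and Azriel (2023) minimized the total length of two-sided intervals numerically for small samples. To our knowledge, it has not been determined how close one exact interval can come to all others simultaneously.

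We determine this up to constants. The natural unit is the largest probability of a sample point,

$$\omega(p)=\max_{z\in S}P_p(z)\asymp\big[\{1+np_1(1-p_1)\}\{1+mp_0(1-p_0)\}\big]^{-1/2}.\tag{3}$$

For comparable sample sizes, we find an ordering that loses $O(\omega(p))$ against every competitor, and we show that every ordering loses at least a multiple of $\omega(p)$. In the interior of the parameter space this loss is of order $1/n$. By contrast, ordering by the usual $z$-interval loses at least order $n^{-1/2}$ (Example 1).

Our construction smooths the lattice as in Stevens (1950) and uses a two-sample form of the skewness correction of Hall (1982); see also Cai (2005). Randomization is then removed by rounding. Letting the data replace a randomizer is an idea of Korn (1987). Decrouez and Hall (2013) used equidistribution to reduce lattice effects in normal approximations, for suitable ratios of sample sizes. Here the rounding must keep (1) and (2) exactly for all sample sizes, and must produce nested rejection regions.

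The paper proceeds as follows. Section 2 states the results, and Section 3 constructs the ordering. The upper bound is proved in Section 4 and the lower bounds in Section 5. Section 6 treats Poisson variables, and Section 7 contains some discussion.

We assume $0<\alpha<1$. We also assume $n\ge m\ge1$, which loses nothing because $(X,Y)$ can be replaced by $(m-Y,n-X)$. Positive constants $C,c$, and those implied by $O$ and $\asymp$, depend only on $\alpha$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$, and $\bar\Phi(\zeta)=\alpha$.

**2. The regret of a one-sided confidence interval.** Let $\mathcal A$ be the class of all limits satisfying (1), with randomization allowed. Let $\mathcal A_0$ consist of its nonrandomized members.

DEFINITION 1. The *regret* of $L\in\mathcal A$ at $p$ is

$$R_p(L)=\sup_{L'\in\mathcal A}\ \sup_{-1\le\delta\le\Delta}\{P_p(L\le\delta)-P_p(L'\le\delta)\}.\tag{4}$$

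The competitor in (4) may be tailored to $p$ and $\delta$. Zero regret at every $p$ would make $L$ uniformly most accurate. Put $a=m/n$, $\kappa=\min\{n/m,\sqrt n\}$, and

$$\begin{gathered}v_1=\operatorname{Var}(aX),\qquad v_0=\operatorname{Var}(Y),\qquad V=\sigma^2=v_1+v_0,\\ s_i=\sqrt{1+v_i},\qquad s=\sqrt{1+V},\qquad\varepsilon=1/(s_1s_0).\end{gathered}\tag{5}$$

THEOREM 1. *For all $n\ge m\ge1$, the smallest interval $[L_S,1]$ under the ordering of Section 3 satisfies (1) and (2). Moreover, for every $L'\in\mathcal A$, every $p\in[0,1]^2$ and every $\delta\in[-1,\Delta]$,*

$$P_p(L_S\le\delta)\le P_p(L'\le\delta)+C\varepsilon\exp\{-cm(\Delta-\delta)/s\}.\tag{6}$$

*In particular,*

$$R_p(L_S)\le C\kappa\,\omega(p)\qquad\forall p\in[0,1]^2.\tag{7}$$

THEOREM 2. *For all $n\ge m\ge1$ and every $L\in\mathcal A_0$:*

(a) *$R_p(L)\ge c\,\omega(p)$ for every $p\in[0,1]^2$;*

(b) *$R_p(L)\ge c\kappa\,\omega(p)$ for some $p\in[0,1]^2$.*

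*When $\kappa\ge C$, part (b) holds for every $L\in\mathcal A$.*

Together the theorems give, for all sample sizes,

$$\inf_{L\in\mathcal A_0}\ \sup_p\frac{R_p(L)}{\omega(p)}\asymp\min\{n/m,\sqrt n\}.$$

The order is the same whether or not (2) is imposed.

COROLLARY 1. *For every $p$ and every $L'\in\mathcal A$,*

$$1-\alpha\le P_p(L_S\le\Delta)\le1-\alpha+C\varepsilon,$$

$$E_p(\Delta-L_S)^+\le E_p(\Delta-L')^++\frac{C}{m\min(s_0,s_1)}.$$

PROOF. For the first claim, take $\delta=\Delta$ in (6), and let $L'$ equal 1 with probability $\alpha$ and $-1$ otherwise. The case $\Delta=1$ is trivial because then $\varepsilon=1$. For the second claim, integrate (6) over $\delta$ and use $s\le2\max(s_0,s_1)$. □

REMARK 1. Suppose $n/m$ is bounded and $p$ stays in a compact subset of $(0,1)^2$. Then the exact interval $[L_S,1]$ overcovers by $O(1/n)$, and its expected excess $E_p(\Delta-L_S)^+$ is within $O(n^{-3/2})$ of the best possible. By (6), the tests that reject $\Delta\le\delta$ when $L_S>\delta$ have power within $O(1/n)$ of the power envelope.

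REMARK 2. The interval can also be taken admissible. The members of $\mathcal A_0$ that satisfy (2) and $L\ge L_S$ form a compact set. A maximizer of $\sum_zL(z)$ over this set is admissible under (2), is the smallest under its own ordering, and inherits (6). Omitting (2) gives a limit that satisfies (6) and is admissible in $\mathcal A_0$.

**3. Construction of the ordering.** The sample point $(x,y)$ is placed at $(ax,y)$ in the plane, and limits are first built for $m\Delta$.

*Step* 1: *a smooth limit.* Let $v(t)=\max\{t(m-t)/m,0\}$. For $w=(\xi,y)\in\mathbb R^2$, define

$$v_1(w)=av(\xi),\quad v_0(w)=v(y),\quad e_1(w)=a(1-2\xi/m),\quad e_0(w)=1-2y/m,$$

and set $V=v_1+v_0$ and $\gamma=e_1v_1-e_0v_0$. Then $|\gamma|\le V$, and $v_i$, $V$ and $\gamma$ are 1-Lipschitz in each coordinate. At $\mu=(\mu_1,\mu_0)=(mp_1,mp_0)$ this notation agrees with (5), and $\gamma(\mu)$ is the third cumulant of $aX-Y$.

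For constants $A\ge1$ and $K\ge10$, define the functions

$$\beta=-\frac{2\zeta^2+1}{6}\,\frac{\gamma}{A+V},\qquad\eta=\sum_{i=0}^1\frac{K}{\sqrt{K^2+v_i}},\qquad q=\zeta\sqrt{A+V}+\beta+K\eta,\tag{8}$$

and let $\ell(\xi,y)=\xi-y-q(\xi,y)$. The term $K\eta$ is a safety margin that will pay for all approximation errors. The almost everywhere partial derivatives of $q$ satisfy

$$|\partial_\xi q|\le\frac C{\sqrt{A+V}}+\frac1{2\sqrt{K^2+v_1}},\qquad|\partial_yq|\le\frac C{\sqrt{A+V}}+\frac1{2\sqrt{K^2+v_0}}.\tag{9}$$

Fix $A=A(\alpha)$ so that both bounds are at most $1/10$. The value $K=K(\alpha)$ is chosen in Proposition 2. *Until then, no constant depends on $K$.*

For each real $d$, the equation $\ell(\xi,y)=d$ has a unique solution $y=g_d(\xi)$, and $\{\ell>d\}=\{y<g_d(\xi)\}$. The difference quotients of $g_d(\xi)$, both in $\xi$ and in $-d$, lie in $[0.8,1.25]$.

*Step* 2: *rounding when $d\in3\mathbb Z$.* Let $N=\lceil8/a\rceil$ and $b=aN\in[8,9]$. For $k\in\mathbb Z$, block $k$ consists of the integers $x$ with $\lfloor x/N\rfloor=k$. Put

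$$J_k=\big(kb-a/2,\ (k+1)b-a/2\big),\qquad\bar g_d(k)=\frac12+\frac1b\int_{J_k}g_d(\xi)\,d\xi.$$

For $j\in3\mathbb Z$, define partial sums by $Q_j(0)=0$ and $Q_j(k+1)-Q_j(k)=\bar g_j(k)$. Let $H_j(k)=\lfloor Q_j(k+1)\rfloor-\lfloor Q_j(k)\rfloor$. This is first-order sigma-delta quantization; see Daubechies and DeVore (2003). It gives

$$\Big|\sum_{k=k_1}^{k_2}\{H_j(k)-\bar g_j(k)\}\Big|<1\qquad\forall k_1\le k_2.\tag{10}$$

Since $\bar g_{j-3}-\bar g_j\in[2.4,3.75]$, we have $H_{j-3}(k)-H_j(k)\in\{1,\dots,5\}$.

*Step* 3: *the remaining values of $d$.* For each $j\in3\mathbb Z$, cut $\mathbb Z$ into consecutive intervals $I_j(k)$, $k\in\mathbb Z$, with $H_{j-3}(k)-H_j(k)$ elements each and $\min I_j(0)=0$. For $d=j-3\nu$ with $0\le\nu<1$, put

$$h_d(k)=H_j(k)+\#\{i\in I_j(k):\operatorname{frac}(i\sqrt2)<\nu\}.\tag{11}$$

Then $h_d(k)$ is nonincreasing and right-continuous in $d$. Hence there is a function $\hat\ell$ on $S$ such that, for all $d$,

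$$\hat\ell(x,y)>d\iff y<h_d(\lfloor x/N\rfloor).\tag{12}$$

We order $S$ by the values of $\hat\ell$.

PROPOSITION 1. *The function $\hat\ell$ satisfies (2). Also $|\hat\ell(x,y)-\ell(w)|\le C$ whenever $w$ is within $a/2$ of $ax$ in the first coordinate and within $1/2$ of $y$ in the second.*

PROOF. For $d=j-3\nu$, we have

$$h_d(k+1)\ge H_j(k+1)>\bar g_j(k)+0.8b-1>\bar g_j(k)+4.75>H_{j-3}(k)\ge h_d(k).$$

With (12), this gives (2). Next, $|h_d(k)-\bar g_d(k)|<5$, so

$$|h_d(k)-\tfrac12-g_d(\xi)|\le17\qquad\text{for }\xi\in\bar J_k.\tag{13}$$

The second claim follows from (12), (13) and the slope of $g_d$ in $d$. □

**4. Coverage and false coverage probabilities.** Fix $p$. From now on, a function from Section 3 written without an argument is evaluated at $\mu$.

Let $U_1,U_0$ be uniform on $(-1/2,1/2)$, independent of each other and of $Z$. They are used only in the proofs. Put $W=(W_1,W_0)=(a(X+U_1),Y+U_0)$ and

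$$r(w)=\Big\{\frac{(\xi-\mu_1)^2}{s_1^2}+\frac{(y-\mu_0)^2}{s_0^2}\Big\}^{1/2},\qquad r=r(W).$$

For $\theta_1,\theta_0\in[1/2,2]$, let

$$T=\theta_1(W_1-\mu_1)-\theta_0(W_0-\mu_0),\quad\sigma_\theta^2=\theta_1^2v_1+\theta_0^2v_0,\quad\gamma_\theta=\theta_1^3e_1v_1-\theta_0^3e_0v_0.$$

LEMMA 1. (a) *$Ee^{2|W_i-\mu_i|/s_i}\le C$, and so $Ee^{2r}\le C$.*

(b) *If $v_i\ge1$, the density of $W_i$ at $\mu_i+s_iu$ is $s_i^{-1}\varphi(u)+O(s_i^{-2}e^{-|u|})$.*

(c) *If $V\ge2$, then $E[e^{r/2}1\{|T-t|\le h(1+r)^2\}]\le Ch/s$ for all real $t$ and all $h>0$.*

(d) *If $V\ge2$, then uniformly in $u$,*

$$P(T>\sigma_\theta u)=\bar\Phi(u)+\frac{\gamma_\theta}{6\sigma_\theta^3}(u^2-1)\varphi(u)+O(s^{-2}).$$

PROOF. A binomial variable $B$ with variance $\sigma_B^2$ satisfies Bennett's bound

$$\log Ee^{t(B-EB)}\le\sigma_B^2(e^{|t|}-1-|t|),\tag{14}$$

which gives (a).

If $\sigma_B\ge1$ and $u=(k-EB)/\sigma_B$ for an integer $k$, then

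$$P(B=k)=\sigma_B^{-1}\varphi(u)+O(\sigma_B^{-2}e^{-|u|}).\tag{15}$$

Indeed, for large $\sigma_B$ and $|u|\le\sigma_B^{1/3}$, Stirling's formula gives the main term with relative error $O((1+|u|^3)/\sigma_B)$. In all other cases, (14) gives $P(B=k)\le Ce^{-2|u|}\le C\sigma_B^{-2}e^{-|u|}$. Rescaling (15) gives (b), because $\sigma_B^2\ge v_i$ and $s_i/\sqrt{v_i}=1+O(s_i^{-2})$. Together with Chebyshev's inequality, (15) also gives (3).

For (c), condition on the coordinate with the smaller $v_i$, and apply (b) to the other coordinate. With (a), this gives $E[e^r1\{|T-t|\le h\}]\le Ch/s$. Now split the expectation in (c) over the events $\{j\le r<j+1\}$ and sum over $j\ge0$.

For (d), let $\chi$ be the characteristic function of $T$, and let $\chi_0(t)=e^{-\sigma_\theta^2t^2/2}(1-\mathrm i\gamma_\theta t^3/6)$. By Fourier inversion, it suffices to show that $\int|\chi-\chi_0|\,dt/|t|=O(s^{-2})$.

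For $|t|\le c$, Taylor's formula gives $\log\chi(t)=-\sigma_\theta^2t^2/2-\mathrm i\gamma_\theta t^3/6+O(t^2+s^2t^4)$. Hence

$$|\chi(t)-\chi_0(t)|\le C(t^2+s^2t^4+s^4t^6)e^{-\sigma_\theta^2t^2/4},$$

and this range contributes $O(s^{-2})$.

For $|t|>c$, the contribution of $\chi_0$ is $O(s^{-2})$. The coordinate with the larger $v_i$ enters $T$ as $\pm h(B+U)$, up to a constant, where $0<h\le2$ and $h\sigma_B\asymp s$. Thus $|\chi(t)|\le e^{-2\sigma_B^2\sin^2u}|\sin u|/|u|$ with $u=ht/2$. The range $ch/2<|u|<\pi/2$ contributes $O((h\sigma_B)^{-2})$. For each integer $j\ne0$, the range $|u-j\pi|\le\pi/2$ contributes $O(j^{-2}\sigma_B^{-2})$. Summing proves (d). □

LEMMA 2. *For $\rho\ge1$, $t\in\mathbb R$ and $\nu\in[0,1]$,*

$$\Big|\sum_{i\in\mathbb Z}e^{-(i-t)^2/(2\rho^2)}\big[1\{\operatorname{frac}(i\sqrt2)<\nu\}-\nu\big]\Big|\le C.$$

PROOF. Let $\lambda$ be the measure on $\mathbb R/\mathbb Z$ that puts mass $e^{-(i-t)^2/(2\rho^2)}$ at $i\sqrt2$. Its total mass is $O(\rho)$. The Erdős–Turán inequality [Montgomery (1994), Chapter 1] bounds the left side, for any positive integer $H$, by

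$$C\Big\{\lambda(\mathbb R/\mathbb Z)/H+\sum_{h=1}^H|\hat\lambda(h)|/h\Big\}.$$

Take $H=\lceil\rho\rceil$. Poisson summation gives $|\hat\lambda(h)|\le C\rho^{-1}\|h\sqrt2\|^{-2}$, where $\|\cdot\|$ is the distance to the nearest integer.

Since $\|h\sqrt2\|\ge1/(4h)$, the points $h\sqrt2$ with $2^j\le h<2^{j+1}$ are at distance at least $2^{-j-3}$, modulo 1, from each other and from 0. These $h$ therefore contribute $O(2^j/\rho)$. The sum over $2^j\le H$ is bounded. □

We record some bounds on the functions in (8). Directly from the definitions,

$$s^{-1}\le\eta\le2,\qquad s^{-2}\le\varepsilon\le\eta/s\le2K\varepsilon.\tag{16}$$

The Lipschitz property gives $|V(w)-V|+|\gamma(w)-\gamma|\le Csr(w)$. It also gives $|\sqrt{t+v_i(w)}-\sqrt{t+v_i}|\le r(w)$ for all $t\ge1$. Using these facts, $|\gamma(w)|\le V(w)$ and (9), we obtain for all $w\in\mathbb R^2$

$$\begin{gathered}K|\eta(w)-\eta|\le\eta\,r(w),\qquad|\beta(w)-\beta|\le Cr(w)/s,\\|q(w)-q|\le Cr(w),\qquad|\partial_yq(w)|\le C\{1+r(w)\}/s_0.\end{gathered}\tag{17}$$

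PROPOSITION 2. *One can choose $K=K(\alpha)$ so that, for all $n\ge m$ and all $p$,*

$$\alpha-C\varepsilon\le P_p(\hat\ell(Z)>m\Delta)\le\alpha.$$

PROOF. Put $d=m\Delta=\mu_1-\mu_0$. We first choose a constant $M\ge1$, and then $K$.

*Small variance.* Suppose $s<K/M$. Then $\eta\ge1$, so Proposition 1 and (17) give $\hat\ell(Z)-d\le Cs(1+r)-K$. Hence $\hat\ell(Z)>d$ implies $1+r\ge M/C$. By Lemma 1(a), we can fix $M=M(\alpha)$ so that this event has probability at most $\alpha$. The lower bound is trivial once $K$ is fixed, since $\varepsilon\ge M^2/K^2$.

From now on let $s\ge K/M$. By taking $K$ large, we may assume that $s$ is as large as needed.

*The smooth limit.* We show that

$$P(\ell(W)>d)=\bar\Phi(\zeta+K\eta/\sigma)+O(\eta/s).\tag{18}$$

Each coordinate of $W$ is within $1/2$ of $[0,m]$, and $s^2\le2m$. Therefore

$$V(W)-V=\sum_ie_i(W_i-\mu_i)+O((1+r)^2).$$

For $t\ge0$, we have the identity $\sqrt t=\sigma+(t-V)/(2\sigma)-(\sqrt t-\sigma)^2/(2\sigma)$. Apply it with $t=A+V(W)$, for which $|\sqrt t-\sigma|\le C(1+r)$. With (16) and (17), this yields

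$$\ell(W)-d=T-(\zeta\sigma+\beta+K\eta)+O(\eta(1+r)^2),$$

where $\theta_1=1-\zeta e_1/(2\sigma)$ and $\theta_0=1+\zeta e_0/(2\sigma)$. By Lemma 1(c), dropping the remainder changes the probability in (18) by $O(\eta/s)$.

Now $\sigma_\theta^2=V-\zeta\gamma/\sigma+O(1)$ and $\gamma_\theta=\gamma+O(s)$. Since $K\le Ms$, it follows that

$$\frac{\zeta\sigma+\beta+K\eta}{\sigma_\theta}=\zeta+\frac{(\zeta^2-1)\gamma}{6\sigma^3}+\frac{K\eta}\sigma+O(\eta/s).$$

Insert this in Lemma 1(d). The two terms containing $\gamma$ cancel up to $O(s^{-2}+K\eta/s^2)=O(\eta/s)$, which proves (18).

*The rounding error.* We next show that

$$P(\hat\ell(Z)>d)-P(\ell(W)>d)=O(\varepsilon).\tag{19}$$

The left side is $\int Ff$, where $f$ is the density of $W$ and

$$F(\xi,y)=1\{y<h_d(k)-\tfrac12\}-1\{y<g_d(\xi)\}\qquad\text{for }\xi\in J_k.$$

By (13), $F$ vanishes outside the band $\Gamma=\{|y-g_d(\xi)|\le17\}$. By (17),

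$$|\xi-y-d-q|\le C\{1+r(w)\}\qquad\text{for }w=(\xi,y)\in\Gamma.\tag{20}$$

Let $\rho=(s_1^{-2}+s_0^{-2})^{-1/2}\asymp\min(s_0,s_1)$. Lemma 1(c) gives $P(W\in\Gamma)\le C/s\le C\varepsilon\rho$. So we may assume that $\rho$ exceeds a large constant.

Consider the line $w_t=(bt,\ bt-d-q)$. For some real $t_0$,

$$r(w_t)^2=r_0^2+b^2(t-t_0)^2/\rho^2,\qquad r_0=|q|\,(s_1^2+s_0^2)^{-1/2}\le C.$$

The last bound uses $K\le Ms$. Let $k_0$ be an integer nearest to $t_0$, and put

$$u_k=|k-k_0|/\rho,\qquad G(t)=\frac\varepsilon{2\pi}e^{-r(w_t)^2/2}.$$

Take $w\in\Gamma$ with $\xi\in J_k$. By (20), $|r(w)-r(w_k)|\le C\{1+r(w)\}/\rho$. As $\rho$ is large, this gives $1+r(w)\asymp1+r(w_k)\asymp1+u_k$. Lemma 1(b) then gives $f(w)=G(k)+O(\varepsilon\rho^{-1}e^{-cu_k})$. Integrating block by block,

$$\int Ff=b\sum_kG(k)\{h_d(k)-\bar g_d(k)\}+O(\varepsilon).\tag{21}$$

Write $d=j-3\nu$ as in (11). The last bound in (17) shows that

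$$g_{d'}(\xi)-g_d(\xi)=d-d'+O((1+u_k)/\rho)\qquad\text{for }\xi\in J_k,\ |d'-d|\le3.\tag{22}$$

Consequently,

$$\begin{aligned}h_d(k)-\bar g_d(k)={}&(1-\nu)\{H_j(k)-\bar g_j(k)\}+\nu\{H_{j-3}(k)-\bar g_{j-3}(k)\}\\&+\sum_{i\in I_j(k)}\big[1\{\operatorname{frac}(i\sqrt2)<\nu\}-\nu\big]+O((1+u_k)/\rho).\end{aligned}$$

The remainder contributes $O(\varepsilon)$ to (21). So do the first two terms, by (10) and summation by parts, since $G$ has total variation at most $\varepsilon$.

For the third term, let $i_0=\min I_j(k_0)$ and $\tilde t_i=k_0+(i-i_0)/3$. If $i\in I_j(k)$, then (10) and (22) give $\tilde t_i=k+O((1+u_k)^2)$. The intervals $I_j(\cdot)$ are nonempty, so every point between $k$ and $\tilde t_i$ is at distance at least $|k-k_0|/3$ from $k_0$. Hence

$$|G(k)-G(\tilde t_i)|\le C\varepsilon\rho^{-1}e^{-u_k}.$$

Replacing $G(k)$ by $G(\tilde t_i)$ therefore costs $O(\varepsilon)$ in total. The resulting sum is $O(\varepsilon)$ by Lemma 2, applied with width $3\rho/b$. This proves (19).

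*Choice of $K$.* By (16), (18) and (19),

$$P(\hat\ell(Z)>d)=\bar\Phi(\zeta+K\eta/\sigma)+O(\eta/s).$$

Since $K\eta/\sigma\le4M$, the right side is at most $\alpha-(cK-C)\eta/s$. Fix $K$ so large that $cK\ge C$. By (16), the right side is also at least $\alpha-CK^2\varepsilon$. □

PROOF OF THEOREM 1. Let $L_0$ be $\hat\ell/m$ truncated to $[-1,1]$. It satisfies (1) by Proposition 2, and it is a nondecreasing function of $\hat\ell$. Hence $L_S\ge L_0$. Also $L_S$ satisfies (2) because $\hat\ell$ does. It thus suffices to prove (6) for $L_0$. The case $\delta=1$ is trivial, so let $\delta<1$.

Put $d=m\delta$, $t=m(\Delta-\delta)/s$ and $D=aX-Y$. Then $\{L_0>\delta\}=\{\hat\ell>d\}$. As $K$ is now fixed, Proposition 1 and (17) give, under any parameter value,

$$\hat\ell(Z)=D-\zeta\sigma+O(1+r).\tag{23}$$

Thus $|\hat\ell(Z)-m\Delta|\le Cs(1+r)$, and $P_p(L_0\le\delta)\le Ce^{-ct}$ by Lemma 1(a). Since $\varepsilon\ge s^{-2}$, this proves (6) if $s$ is bounded or if $t\ge c_0s$, for any fixed $c_0>0$. We may therefore assume that $s$ is large and that $t/s$ is small.

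Define $p(\tau)$ by $P_{p(\tau)}(z)\propto e^{-\tau D(z)}P_p(z)$. Each $v_i$ changes by a factor in $[e^{-\tau},e^\tau]$, and the derivative of $m\Delta(p(\tau))$ is minus the variance of $D$ under $p(\tau)$. So there is a small $\tau\asymp t/s$ for which $p^*=p(\tau)$ has $\Delta(p^*)=\delta$. We mark quantities at $p^*$ by a star. Note that $s_*\asymp s$ and $\varepsilon_*\asymp\varepsilon$.

With $D_0=D-d-\zeta\sigma_*$, the likelihood ratio is

$$\Lambda=\frac{dP_p}{dP_*}=\Lambda_0e^{\tau D_0},\qquad\Lambda_0=\frac1{E_*e^{\tau D_0}}.$$

Lemma 1(d) gives $P_*(D_0\ge\sigma_*)\ge c$. Therefore $\Lambda_0\le Ce^{-\tau\sigma_*}\le Ce^{-ct}$.

Let $\psi=P(L'>\delta\mid Z)$ and $\phi=1\{\hat\ell>d\}$. By (1) and Proposition 2, $E_*(\psi-\phi)\le C\varepsilon$. Hence

$$E_p(\psi-\phi)\le E_*(\Lambda-\Lambda_0)(\psi-\phi)+C\Lambda_0\varepsilon.$$

By (23) at $p^*$, the product $(\Lambda-\Lambda_0)(\psi-\phi)$ is nonpositive unless $|D_0|\le C(1+r_*)$. On that event, $|\Lambda-\Lambda_0|\le C\Lambda_0\tau e^{r_*/2}$, because $\tau$ is small. Lemma 1(c) now yields

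$$E_p(\psi-\phi)\le C\Lambda_0(\tau/s+\varepsilon)\le C\varepsilon(1+t)e^{-ct},$$

which proves (6). This step follows the familiar argument that first-order efficiency implies second-order efficiency; see Bickel, Chibisov and van Zwet (1981).

Finally, let $u=np_1(1-p_1)\le n/4$. By (3),

$$\varepsilon/\omega(p)\asymp\{(1+u)/(1+a^2u)\}^{1/2}\le C\kappa,$$

and (7) follows. □

**5. Lower bounds on the regret.** We first note that a single test can serve as a competitor.

LEMMA 3. *Let $-1\le\delta<1$, and let $\psi:S\to[0,1]$ satisfy $E_{p'}\psi\le\alpha$ whenever $\Delta(p')\le\delta$. Then $R_p(L)\ge E_p\psi-P_p(L>\delta)$ whenever $\Delta(p)\ge\delta$.*

PROOF. Fix $\lambda\in(0,1)$. Let $L'=\delta+h$ with probability $\lambda\psi(Z)$, and $L'=-1$ otherwise. By continuity and compactness, $L'\in\mathcal A$ for small $h>0$. Use $L'$ in (4) and let $\lambda\to1$. □

PROOF OF THEOREM 2. To prove (a), note that by Chebyshev's inequality and (3), some set of at most $C/\omega(p)$ points has probability at least $(1+\alpha)/2$. In view of (1), there is thus a point $z_0$ with

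$$\delta:=L(z_0)\le\Delta,\qquad P_p(z_0)\ge c\,\omega(p).$$

Suppose $\delta>-1$, and let $\psi=1\{L\ge\delta\}$. By (1), $E_{p'}\psi\le\alpha$ when $\Delta(p')<\delta$. By continuity, the same holds when $\Delta(p')=\delta$. This rules out $\delta=1$, which would force $p=(1,0)$ and $E_p\psi=1$. Lemma 3 then gives $R_p(L)\ge P_p(L=\delta)\ge c\,\omega(p)$.

Suppose $\delta=-1$. By (1) at $(0,1)$, we have $L(0,m)=-1$. Let $\psi=\alpha$ at $(0,m)$ and $\psi=1$ elsewhere. Lemma 3 gives $R_p(L)\ge\alpha P_p(L=-1)\ge c\,\omega(p)$.

For bounded $\kappa$, part (b) follows from (a). So let $\kappa$ be large and $L\in\mathcal A$. Put $c_1=\{\alpha-\bar\Phi(\zeta+1)\}/4$ and $\sigma_X=c_1\kappa$. Choose $u\le1/2$ with $nu(1-u)=\sigma_X^2$, and define $u_\pm$ by $\operatorname{logit}u_\pm=\operatorname{logit}u\pm1/\sigma_X$. Set

$$\delta=u-1,\qquad p^+=(u_+,1),\qquad p^-=(u_-,\ 1-u+u_-).$$

Then $\Delta(p^+)>\delta=\Delta(p^-)$ and $\omega(p^\pm)\le C/\kappa$. It suffices to show that one of $R_\pm=R_{p^\pm}(L)$ is at least $c$.

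Let $\phi(x)=P(L>\delta\mid Z=(x,m))$. By (1) at $(u,1)$, we have $E_u\phi(X)\le\alpha$. Since $u-u_-\le\sigma_X/n$, we also have $P_{p^-}(Y\ne m)\le m\sigma_X/n\le c_1$.

Let $\psi(X)$ be the randomized one-sided binomial test of $p_1\le u$ with size exactly $\alpha$, and let $x_0$ be its critical value. It has level $\alpha$ on $\{\Delta\le\delta\}$. Lemma 3, applied to $\psi$ and to the constant test $\alpha$, gives

$$R_+\ge E_{u_+}(\psi-\phi),\qquad R_-\ge\alpha-E_{u_-}\phi-c_1.\tag{24}$$

By the Berry–Esseen theorem, as $\sigma_X\to\infty$ we have $(x_0-nu)/\sigma_X\to\zeta$ and $E_{u_-}\psi\to\bar\Phi(\zeta+1)$, uniformly in $n$. Hence $E_{u_-}\psi\le\alpha-2c_1$.

Put $X_0=(X-x_0)/\sigma_X$. By (14), $E_ue^{2|X_0|}\le C$. The likelihood ratios of $u_\pm$ to $u$ are therefore $k_\pm e^{\pm X_0}$ with $k_\pm\asymp1$. Since $E_u(\psi-\phi)\ge0$ and $X_0(\psi-\phi)\ge0$,

$$R_+\ge k_+E_u\big[|e^{X_0}-1|\,|\psi-\phi|\big].$$

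The same two facts and the Cauchy–Schwarz inequality give

$$E_{u_-}(\phi-\psi)\le k_-E_u\big[e^{-X_0}|e^{X_0}-1|\,|\psi-\phi|\big]\le C\sqrt{R_+}.$$

Now (24) yields $R_-\ge c_1-C\sqrt{R_+}$, which proves (b). □

The loss in part (a) does not come from letting the competitor randomize.

PROPOSITION 3. *Suppose $L\in\mathcal A_0$ is largest at $(n,0)$, and both $np_1(1-p_1)$ and $mp_0(1-p_0)$ exceed a sufficiently large constant. Then $P_p(L\le\delta)\ge P_p(L'\le\delta)+c\,\omega(p)$ for some $L'\in\mathcal A_0$ and some $\delta\le\Delta$.*

PROOF. Take $z_0$ and $\delta$ as in the proof of part (a). The segment $\{p':\Delta(p')=\delta\}$ meets the boundary of $[0,1]^2$ in at most two points. Remove $(n,0)$ from the set $\{L\ge\delta\}$. For each of these boundary points $p'$, also remove a point of positive $P_{p'}$-probability, if the set has one.

The remaining set $S'$ has $P_{p'}(S')<\alpha$ on the whole segment, and $P_{p'}(S')\le\alpha$ when $\Delta(p')<\delta$. So the limit equal to $\delta+h$ on $S'$ and to $-1$ elsewhere belongs to $\mathcal A_0$ for small $h>0$. At most three points were removed, all on the edges of $S$. By (15), their total $P_p$-probability is at most $P_p(z_0)/2$, and the claim follows. □

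EXAMPLE 1. Let $n=m$ be large and $\alpha<1/2$. Order $S$ by the limit of the $z$-interval, that is, by $\ell_A(x,y)=x-y-\zeta\sqrt{V(x,y)}$. We show that the smallest interval $[L,1]$ under this ordering has regret at least $cn^{-1/2}$ at a point near $(1/2,1/2)$.

If $\{L>0\}$ is empty, the claim is clear. Otherwise $\{L>0\}=\{\ell_A\ge t\}$ for some $t$. Let $\sigma(u)=\{2nu(1-u)\}^{1/2}$. On $[1/2,\ 1/2+Cn^{-1/4}]$, the function $\zeta\sigma(u)$ falls by more than 2. Hence this range contains $u_1,u_2$ such that, for some integer $j$,

$$t+\zeta\sigma(u_1)=j+1/4,\qquad t+\zeta\sigma(u_2)=j+3/4.$$

At $p=(u_i,u_i)$, both $X$ and $Y$ are within $n^{5/8}$ of $nu_i$ with probability $1-O(1/n)$. On that event $\sqrt{V(Z)}=\sigma(u_i)+o(1)$, so $L>0$ if and only if $X-Y>j$. By (15),

$$P(X-Y>j)=P(W_1-W_0>j+1/2)+O(1/n).$$

Lemma 1(d) therefore gives

$$P_{(u_i,u_i)}(L>0)=\bar\Phi\big((j+1/2)/\sigma(u_i)\big)+O(1/n).$$

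This is at most $\alpha$ for $i=2$, by (1). Since $\sigma(u_1)=\sigma(u_2)-1/(2\zeta)$, it is at most $\alpha-cn^{-1/2}$ for $i=1$. Lemma 3 with $\psi\equiv\alpha$ proves the claim. At the same point, the interval of Theorem 1 has regret $O(1/n)$.

**6. A generalization.** Let $X$ and $Y$ now be independent Poisson variables with means $\mu_1,\mu_0\ge0$, and let $\Delta=\mu_1-\mu_0$. Wang (2010) observed that an inductive ordering is hard to define here, because the sample space has no extreme point to start from. The construction of Section 3 needs no starting point.

THEOREM 3. *There is a nonrandomized $1-\alpha$ lower limit $L$ for $\Delta$ that satisfies (2) and has the following property. For every $1-\alpha$ lower limit $L'$, randomized or not, all $\mu_1,\mu_0\ge0$ and all $\delta\le\Delta$,*

$$P(L\le\delta)\le P(L'\le\delta)+\frac{C}{\sqrt{(1+\mu_1)(1+\mu_0)}}.$$

PROOF. Use Section 3 with $a=1$, $v(t)=\max(t,0)$ and $e_1=e_0=1$. Take $L=\hat\ell$, and write $\Delta,\delta$ in place of $m\Delta,m\delta$. The binomial model entered Sections 3 and 4 only through the following facts, all of which persist.

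First, $|\gamma|\le V$, and $v_i$, $V$ and $\gamma$ are 1-Lipschitz in each coordinate. Second, the linear expansion of $V(W)$ holds, now with remainder $O(1)$. Third, a Poisson variable $B$ satisfies (14) and, by Stirling's formula, (15). Its cumulants all equal $\sigma_B^2$, and $|Ee^{\mathrm itB}|=\exp\{-2\sigma_B^2\sin^2(t/2)\}$. So Lemma 1 holds. Fourth, tilting by $e^{-\tau D}$ stays within the model and multiplies the variances by $e^{\mp\tau}$.

The proofs of Propositions 1 and 2 and of (6) therefore apply without further change. □

**7. Discussion.** The optimality of the smallest interval was previously tied to a given ordering. Theorem 1 removes that restriction on the competitors, with precision measured by false coverage probability, and Theorem 2 shows that the price paid has the least possible order. When the sample sizes are comparable, the price is a bounded multiple of the probability of one sample point, including on the edges and at the corners of the parameter space. When they are very unequal, the extra factor $\kappa$ cannot be avoided even by randomizing or by giving up (2).

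The constants have not been optimized, and we make no claim that the ordering is preferable in small samples. It depends on $\alpha$, so the intervals need not be nested as $\alpha$ varies. For unbounded $n/m$, the bound is sharp in the worst case over $p$, but it is not claimed to be sharp at each $p$. We do not know whether the inductive ordering of Wang (2010) satisfies (7).
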